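\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\cO}{\mathcal{O}}

\numberwithin{equation}{section}

\title{On the magnetic Dirichlet to Neumann operator outside the disk -- a short proof of the strong field asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the Dirichlet-to-Neumann operator (D-to-N map) outside the unit disk, with a constant magnetic field $2b$ and an Aharonov-Bohm flux. First, we give a short proof of the expansion $\alpha b^{1/2}+(\alpha^2+2)/6+\cO(b^{-1/2})$ of its ground state energy, due to Helffer and Nicoleau. In the variable $r^{2/3}$, each radial problem becomes the half-plane problem, up to an explicit constant and a term of the size of the remainder. Secondly, we derive their results on the weak-field limit and on strong diamagnetism from one recurrence relation. Finally, the same change of variable gives the flux-dependent third term in closed form.
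\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega=\{(x,y)\in\R^2 : r>1\}$, where $r=\sqrt{x^2+y^2}$. For $b>0$ and $\nu\in(-\half,\half]$, we consider on $\Omega$ the magnetic potential
\begin{equation}
A_{b,\nu}(x,y)=\Big(b+\frac{\nu}{r^2}\Big)(-y,x)\,.
\end{equation}
Given $g\in H^{1/2}(S^1)$, the boundary value problem
\begin{equation}
\left\{
\begin{array}{rll}
(-i\nabla-A_{b,\nu})^2u&=0&\mbox{in }\Omega\,,\\
u&=g&\mbox{on }S^1,
\end{array}\right.
\end{equation}
has a unique solution such that $u$ and $(-i\nabla-A_{b,\nu})u$ are square integrable. The D-to-N map is defined by $\check\Lambda(b,\nu)g=-\partial_ru_{|r=1}$, and $\check\lambda^{DN}(b,\nu)$ denotes its ground state energy.

\vspace{0.2cm}\noindent
Our main goal is a short proof of the following result of Helffer and Nicoleau (\cite{HN}, Theorem 1.5).

\begin{thm}\label{main}
Let $-\alpha$ be the unique negative zero of the parabolic cylinder function $D_{1/2}$. As $b\to+\infty$, uniformly for $\nu\in(-\half,\half]$,
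\begin{equation}
\check\lambda^{DN}(b,\nu)=\alpha\, b^{1/2}+\frac{\alpha^2+2}{6}+\cO(b^{-1/2})\,.
\end{equation}
\end{thm}

\noindent
Let us recall the earlier approaches. The proof in \cite{HN} follows the one given for the interior of the disk in \cite{HN1}. It identifies the crossings of consecutive eigenvalue curves with zeros of confluent hypergeometric functions, expands these zeros by the Laplace method, and interpolates between them by monotonicity. Helffer, Kachmar and Nicoleau \cite{HKN2} obtain one more term by passing through the magnetic Robin Laplacian. They use decay estimates, a spectral gap and quasi-modes. The variational method of \cite{HKN}, based on moment identities for the half-plane model, covers general domains but gives the larger remainder $\cO(b^{-1/6})$ (see \cite{HN}, Section 6).

\vspace{0.2cm}\noindent
None of these tools is needed here. We write the radial energy in the variable $r^{2/3}$ and obtain an exact identity (Lemma \ref{identity}), from which the upper and the lower bound both follow. The two parts of the second coefficient can be read off this identity: $\frac13$ is a boundary term, and $\frac{\alpha^2}{6}$ comes from a change in the effective field strength. The proof is complete at the end of Section \ref{s3}.

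\vspace{0.2cm}\noindent
The substitution is a Liouville transformation (see \cite{Ol}, Chapter 6). Its exponent is that of the cube root by which Wilson and Hilferty \cite{WH} remove the leading skewness of the $\chi^2$ distribution, applied here to $br^2$. For the Neumann problem in the disk, L\'ena and Sundqvist \cite{LS1,LS2} obtain a two-term upper bound by using the half-plane ground state as a trial function in the variable $\log r$, and by computing its moments.

\vspace{0.2cm}\noindent
The two other theorems of \cite{HN} on the exterior of the disk also have short proofs, which we give in Section \ref{s4}. Let $\widehat\Lambda(\nu)$ be the D-to-N map inside the disk for the potential $A_{0,\nu}$. It multiplies $e^{in\theta}$ by $|n-\nu|$ (see \cite{CPS}).

\begin{thm}\label{weak}
For every $b>0$, the operator $\check\Lambda(b,\nu)-\widehat\Lambda(\nu)$ is bounded on $L^2(S^1)$. As $b\to0^+$, its norm is $\cO(1/|\log b|)$ if $\nu=0$, and $\cO(b^{|\nu|})$ if $\nu\neq0$.
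\end{thm}

\begin{thm}\label{dia}
For each $\nu$, the function $\check\lambda^{DN}(\cdot,\nu)$ is strictly increasing on $(0,+\infty)$.
\end{thm}

\noindent
Finally, in Section \ref{s5}, we return to Lemma \ref{identity} and compute the next term.

\begin{thm}\label{third}
Let $m_*(b)=b+\alpha b^{1/2}+\frac{\alpha^2-1}{6}$. As $b\to+\infty$, uniformly in $\nu$,
\begin{equation*}
\check\lambda^{DN}(b,\nu)=\alpha\, b^{1/2}+\frac{\alpha^2+2}{6}
+\frac{\alpha}{2}\Big({\rm dist}\big(m_*(b)+\nu,\Z\big)^2-\frac{\alpha^2+5}{36}\Big)b^{-1/2}+\cO(b^{-1})\,.
\end{equation*}
\end{thm}

\noindent
An oscillating third term was conjectured in \cite{HN}. It was established in (\cite{HKN2}, Corollary 1.3), with constants expressed through the regularized resolvent of a Robin harmonic oscillator. Theorem \ref{third} gives the constants as polynomials in $\alpha$.

\section{Generalities for the exterior problem}\label{s2}

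\subsection{Fourier decomposition}

For $m\in\R$, we set
\begin{equation}\label{defq}
q_m(v)=\int_1^{+\infty}\Big(v'^2+\big(br-\frac mr\big)^2v^2\Big)\,r\,dr\,,\qquad
\lambda_m(b)=\inf_{v(1)=1}q_m(v)\,.
\end{equation}
Throughout the paper, test functions are real, smooth, and rapidly decreasing at $+\infty$ together with their derivatives. By the Dirichlet principle, $\lambda_m(b)=-v'(1)/v(1)>0$, where $v$ is a nonzero decaying solution of
\begin{equation}\label{ode}
(r\partial_r)^2v=(br^2-m)^2v\,.
\end{equation}
Separation of variables gives $\check\Lambda(b,\nu)e^{in\theta}=\lambda_{n-\nu}(b)e^{in\theta}$ for $n\in\Z$. Hence
\begin{equation}\label{inf}
\check\lambda^{DN}(b,\nu)=\inf_{m\in\Z-\nu}\lambda_m(b)\,.
\end{equation}

\subsection{The half-plane--Reminder}

We use the following classical facts (\cite{MOS}, pp.~324--331). The function $W=D_{-1/2}$ is positive on $\R$, decreases rapidly at $+\infty$ together with its derivatives, and satisfies
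\begin{equation}\label{weber}
W''=\frac{z^2}{4}\,W\,,\qquad D_{1/2}=\frac z2\,W-W'\,.
\end{equation}
For $\xi\geq0$, we denote by $\|\cdot\|$ the norm of $L^2(-\xi,+\infty)$ and we set
\begin{equation}
E_\xi(w)=2\|w'\|^2+\half\|zw\|^2\,,\qquad w_\xi=\frac{W}{W(-\xi)}\,,\qquad f(\xi)=-2\,\frac{W'(-\xi)}{W(-\xi)}\,.
\end{equation}
The function $f$ is the symbol of the D-to-N map of the half-plane, whose minimum was computed in (\cite{HN1}, Section 3). We prove the properties that we need.

\begin{lemma}\label{model}
\begin{itemize}
\item[(i)] If $w(-\xi)=1$, then $E_\xi(w)=f(\xi)+E_\xi(w-w_\xi)$.
\item[(ii)] For all $w$, one has $\|w\|^2\leq6E_\xi(w)$.
\item[(iii)] $f'<0$ on $[0,\alpha)$, $f'>0$ on $(\alpha,+\infty)$, and $f(\alpha)=f''(\alpha)=\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{weber} and an integration by parts, the bilinear form of $E_\xi$ satisfies $E_\xi(w_\xi,h)=f(\xi)h(-\xi)$. Take $h=w_\xi$, and then $h=w-w_\xi$. In particular, $f(\xi)=E_\xi(w_\xi)>0$.

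(ii) By the Cauchy-Schwarz inequality, $w(z)^2\leq2w(z+2)^2+4\|w'\|^2$. We integrate this where $|z|\leq1$, and we use $w^2\leq z^2w^2$ elsewhere. This gives $\|w\|^2\leq3\|zw\|^2+8\|w'\|^2$.

(iii) From \eqref{weber}, we get
\begin{equation*}
2f'=\xi^2-f^2\,,\qquad \xi-f(\xi)=-2\,\frac{D_{1/2}(-\xi)}{W(-\xi)}\,.
\end{equation*}
So $f'$ has the sign of $\xi-f(\xi)$. This function vanishes only at $\alpha$, where its derivative is $1$. Finally, $f''=\xi-ff'$.
\end{proof}

\noindent
By (iii), there exists $c>0$ such that
\begin{equation}\label{nondeg}
f(\xi)\geq\alpha+c\,(\xi-\alpha)^2\quad\mbox{for }0\leq\xi\leq2\alpha\,.
\end{equation}

\section{Strong magnetic field limit}\label{s3}

In this section $b\geq1$, and the constants in $\cO(\cdot)$ depend neither on $m$ nor on $\nu$.

\subsection{The change of variable}

For $m\geq b$, we introduce the parameters
\begin{equation}
a=(m/b)^{1/3}\geq1\,,\qquad\beta=ab\,,\qquad\xi=3\sqrt\beta\,(a-1)\geq0\,,
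\end{equation}
and we make the substitution
\begin{equation}
\rho=r^{2/3}\,,\qquad z=3\sqrt\beta\,(\rho-a)\,,\qquad w(z)=\rho^{1/2}\,v(r)\,.
\end{equation}
It maps the test functions on $[1,+\infty)$ with $v(1)=1$ bijectively onto those on $[-\xi,+\infty)$ with $w(-\xi)=1$.

\begin{lemma}\label{identity}
If $v(1)=1$, then
\begin{equation}\label{key}
q_m(v)=\frac13+\sqrt\beta\,E_\xi(w)+\frac1{\sqrt\beta}\int_{-\xi}^{+\infty}P\,w^2\,dz\,,
\end{equation}
where
\begin{equation}\label{defP}
P=\frac{z^4}{27a\rho}\Big(1+\frac{z^2}{54a\beta\rho}\Big)-\frac1{18\rho^2}\,.
\end{equation}
In particular, $-\frac1{18}\leq P\leq z^4+z^6$, since $a,\beta,\rho\geq1$.
\end{lemma}

\begin{proof}
Let $\phi(\rho)=\rho^{1/2}v(r)$. Since $dr/r=\frac32\,d\rho/\rho$, we have
\begin{equation*}
v'^2\,r\,dr=\frac23\Big(\phi'-\frac{\phi}{2\rho}\Big)^2d\rho
=\frac23\Big(\phi'^2-\frac{\phi^2}{4\rho^2}-\Big(\frac{\phi^2}{2\rho}\Big)'\Big)d\rho\,,
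\end{equation*}
and therefore
\begin{equation*}
q_m(v)=\frac13+\int_1^{+\infty}\Big(\frac23\,\phi'^2+\frac32\big(b\rho^2-\frac m\rho\big)^2\phi^2-\frac{\phi^2}{6\rho^2}\Big)d\rho\,.
\end{equation*}
Now $\rho^3-a^3=3a\rho(\rho-a)+(\rho-a)^3$, so that
\begin{equation*}
b\rho^2-\frac m\rho=\frac b\rho\,(\rho^3-a^3)=\sqrt\beta\,z\Big(1+\frac{z^2}{27a\beta\rho}\Big)\,.
\end{equation*}
It remains to expand the square and to use $d\rho=dz/(3\sqrt\beta)$.
\end{proof}

\begin{rem}
With $\rho=r^\gamma$, the potential would be the square of a multiple of $b\rho^{2/\gamma-1}-m/\rho$. This function has an inflection point at its zero only for $\gamma=\frac23$. This is why no term cubic in $z$ appears in \eqref{key}.
\end{rem}

\subsection{Steklov eigenvalues}

\begin{prop}
For $m\geq b\geq1$, one has
\begin{equation}\label{lower}
\lambda_m(b)\geq\frac13+\Big(1-\frac1{3b}\Big)\sqrt\beta\,f(\xi)\,.
\end{equation}
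If moreover $\xi\leq2\alpha$, then
\begin{equation}\label{branch}
\lambda_m(b)=\frac13+\Big(\sqrt b+\frac\xi6\Big)f(\xi)+\cO(b^{-1/2})\,.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{model} (ii), $\int Pw^2\geq-\frac13E_\xi(w)$. Since $\beta\geq b$ and $E_\xi(w)\geq f(\xi)$, the identity \eqref{key} gives \eqref{lower}.

Assume now $\xi\leq2\alpha$. The choice $w=w_\xi$ in \eqref{key} gives
\begin{equation*}
\lambda_m(b)\leq\frac13+\sqrt\beta\,f(\xi)+\cO(b^{-1/2})\,.
\end{equation*}
Moreover, $0\leq a-1\leq\xi/(3\sqrt b)$, and hence
\begin{equation}\label{sqrtbeta}
\sqrt\beta-\sqrt b=\frac{\xi}{3(a+\sqrt a)}=\frac\xi6+\cO(b^{-1/2})\,.
\end{equation}
Inserting this in the two bounds, we get \eqref{branch}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Upper bound.} We choose $m\in\Z-\nu$ with $m=b+\alpha\sqrt b+\cO(1)$. Then $a=1+\frac{\alpha}{3\sqrt b}+\cO(b^{-1})$, so $\xi=\alpha+\cO(b^{-1/2})$ and $f(\xi)=\alpha+\cO(b^{-1})$. By \eqref{branch},
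\begin{equation}\label{upper}
\check\lambda^{DN}(b,\nu)\leq\lambda_m(b)=\alpha\sqrt b+\frac{\alpha^2+2}6+\cO(b^{-1/2})\,.
\end{equation}

\vspace{0.1cm}\noindent
\emph{Lower bound.} We bound $\lambda_m(b)$ for all real $m$. If $m\leq b$, then $br-m/r\geq br-b/r\geq0$ for $r\geq1$, so $\lambda_m(b)\geq\lambda_b(b)$. We may thus assume $m\geq b$.

If $\xi>2\alpha$, then \eqref{lower} gives $\lambda_m(b)\geq(1-\frac1{3b})\sqrt b\,f(2\alpha)$. Since $f(2\alpha)>\alpha$, this exceeds the right hand side of \eqref{upper} for large $b$.

If $\xi\leq2\alpha$, we set $\eta=\sqrt b\,(\xi-\alpha)$. By \eqref{branch} and \eqref{nondeg},
\begin{equation}\label{final}
\lambda_m(b)\geq\alpha\sqrt b+\frac{\alpha^2+2}6+\Big(c\,\eta^2+\frac\alpha6\,\eta\Big)b^{-1/2}+\cO(b^{-1/2})\,.
\end{equation}
The polynomial $c\eta^2+\frac\alpha6\eta$ is bounded from below on $\R$, and the theorem follows from \eqref{inf}. \hfill$\Box$

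\section{Weak magnetic field limit and diamagnetism}\label{s4}

This section is independent of the previous one.

\subsection{Special functions}

For $m\in\R$ and $b>0$, we set
\begin{equation}
I_m(b)=\int_0^{+\infty}t^{-1/2}(1+t)^{m-1/2}e^{-bt}\,dt\,,\qquad R_m=\frac{I_m}{I_{m-1}}>1\,.
\end{equation}
Up to the factor $\sqrt\pi$, $I_m$ is the function $U(\half,m+1,b)$ used in \cite{HN}, where equivalent forms of \eqref{two} and \eqref{riccati} can be found. The Euler integral is used in a similar way in \cite{LS2} for the Neumann problem.

\begin{lemma}
For $m\in\R$ and $b>0$, one has
\begin{gather}
\lambda_m=2bR_{m+1}-m-b=m+b-\frac{2m-1}{R_m}\,,\label{two}\\
2b\,\lambda_m'=\lambda_m^2-(m-b)^2\,.\label{riccati}
\end{gather}
Moreover,
\begin{equation}\label{large}
\big|\lambda_m-|m|\big|\leq5b\quad\mbox{if }|m|\geq2\,.
\end{equation}
\end{lemma}

\begin{proof}
Integrating the derivative of $t^{1/2}(1+t)^{m+1/2}e^{-bt}$ over $(0,+\infty)$, we get
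\begin{equation}\label{rec}
bI_{m+2}=(m+1+b)I_{m+1}-\big(m+\tfrac12\big)I_m\,.
\end{equation}
Since $I_m'=I_m-I_{m+1}$, this is Kummer's equation $bI_m''+(m+1-b)I_m'=\half I_m$. It means that $v(r)=r^me^{-br^2/2}I_m(br^2)$ solves \eqref{ode}. Computing $-v'(1)/v(1)$ gives the first formula in \eqref{two}, and \eqref{rec} at the index $m-1$ gives the second one. The same computation at any $r$ shows that $-rv'(r)/v(r)=\lambda_m(br^2)$. Differentiating at $r=1$ and using \eqref{ode}, we obtain \eqref{riccati}.

If $m\geq2$, then $\lambda_{m-1}>0$ implies $2bR_m>m-1$. So $0<(2m-1)/R_m<6b$, and $|\lambda_m-m|\leq5b$. If $m\leq-2$, the equality of the two formulas for $\lambda_{m+1}$ reads
\begin{equation*}
\frac{|2m+1|}{R_{m+1}}=2|m+1|+2b(R_{m+2}-1)>2|m+1|\,.
\end{equation*}
So $1<R_{m+1}<\frac32$, and $\lambda_m-|m|=b(2R_{m+1}-1)$ lies in $(b,2b)$.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}

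The norm to be estimated is the supremum of $\big|\lambda_m-|m|\big|$ over $m\in\Z-\nu$. By \eqref{large}, it is finite, and only the finitely many $m$ with $|m|<2$ remain to be considered.

The integrand of $I_k$ is comparable to $t^{-1/2}e^{-bt}$ for $t\leq1$, and to $t^{k-1}e^{-bt}$ for $t\geq1$. Hence, for fixed $k$ and $b\to0^+$, $I_k$ is comparable to $b^{-k}$ if $k>0$, to $|\log b|$ if $k=0$, and to $1$ if $k<0$. We use the first formula in \eqref{two} for $m\leq0$ and the second one for $m>0$. This gives
\begin{equation}
\lambda_m-|m|=
\begin{cases}
\cO(1/|\log b|)&\mbox{if }m=0\,,\\
\cO(b^{|m|})&\mbox{if }0<|m|<1\,,\\
\cO(b|\log b|)&\mbox{if }|m|\geq1\,.
\end{cases}
\end{equation}
Since $|m|\geq|\nu|$ on $\Z-\nu$ and $|\nu|\leq\half$, the theorem follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{dia}}

By \eqref{two}, we have $\lambda_m+m-b=2b(R_{m+1}-1)$ and
\begin{equation*}
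\lambda_{m-1}-m+b=2bR_m-(2m-1)=R_m\,(\lambda_m-m+b)\,.
\end{equation*}
Factoring the right hand side of \eqref{riccati}, we deduce
\begin{equation}\label{ladder}
\lambda_m'=\frac{R_{m+1}-1}{R_m-1}\,(\lambda_{m-1}-\lambda_m)\,.
\end{equation}
Let $0<b_1<b_2$. By \eqref{large}, on $[b_1,b_2]$ the function $\check\lambda^{DN}(\cdot,\nu)$ is the minimum of finitely many $\lambda_m$, so it is continuous. Given $b\in(b_1,b_2]$, let $m$ be the smallest index realizing \eqref{inf}. Then $\lambda_m'(b)>0$ by \eqref{ladder}, so $\check\lambda^{DN}(\cdot,\nu)$ takes smaller values just to the left of $b$. Its minimum on $[b_1,b_2]$ is therefore attained only at $b_1$. \hfill$\Box$

\section{Flux effects in the third term}\label{s5}

We prove Theorem \ref{third}, with the notation of Section \ref{s3} and for large $b$.

\subsection{The relevant angular momenta}

Let $m$ realize \eqref{inf}. Since $f(0)$ and $f(2\alpha)$ exceed $\alpha$, the bounds \eqref{lower} and \eqref{upper} exclude the cases $m\leq b$ and $\xi>2\alpha$. Then \eqref{final} and \eqref{upper} show that $\eta=\cO(1)$.

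Whenever $\eta$ is bounded, we have $a-1=\frac\alpha{3\sqrt b}+\cO(b^{-1})$. From
\begin{equation*}
m-b=\sqrt b\,\xi\,\frac{a^2+a+1}{3\sqrt a}
\end{equation*}
and from the first equality in \eqref{sqrtbeta}, we then get
\begin{align}
m-m_*(b)&=\eta+\frac16+\cO(b^{-1/2})\,,\label{meta}\\
\sqrt\beta&=\sqrt b+\frac\alpha6+\Big(\frac\eta6-\frac{\alpha^2}{24}\Big)b^{-1/2}+\cO(b^{-1})\,.\label{beta2}
\end{align}
It is thus enough to expand $\lambda_m(b)$ when $m-m_*(b)$ is bounded. For all such $m$, $\eta$ is bounded, as we saw in the proof of \eqref{upper}.

\subsection{Proof of Theorem \ref{third}}

We write $w=w_\xi+h$ in \eqref{key}. By Lemma \ref{model} (i), (ii) and the bounds on $P$, the sum of the terms containing $h$ is at least
\begin{equation*}
\frac{\sqrt\beta}{9}\,\|h\|^2-\frac{C}{\sqrt\beta}\,\|h\|\geq-C'\beta^{-3/2}\,,
\end{equation*}
and it vanishes for $h=0$. In \eqref{defP}, we have $a=1+\cO(b^{-1/2})$ and $\rho=1+(z+\xi)/(3\sqrt\beta)$. Since $\xi=\alpha+\cO(b^{-1/2})$, it follows that
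\begin{equation}\label{withJ}
\lambda_m(b)=\frac13+\sqrt\beta\,f(\xi)+J\,b^{-1/2}+\cO(b^{-1})\,,\qquad
J=\int_{-\alpha}^{+\infty}\frac{4z^4-6}{108}\,w_\alpha^2\,dz\,.
\end{equation}
We compute $J$ in the manner of the moment identities of \cite{BS,HKN}. By \eqref{weber}, the function $p=w_\alpha^2$ satisfies $p'''=z^2p'+zp$, so that
\begin{equation*}
(6-4z^4)\,p=\big(z^3p''-3z^2p'+(6z-z^5)p\big)'\,.
\end{equation*}
At $z=-\alpha$, we have $p=1$, $p'=-\alpha$ and $p''=\alpha^2$. Hence $J=(\alpha^3-2\alpha)/36$.

Finally, Lemma \ref{model} (iii) gives $f(\xi)=\alpha+\frac{\alpha\eta^2}{2b}+\cO(b^{-3/2})$. Inserting this and \eqref{beta2} in \eqref{withJ}, we obtain
\begin{equation}
\lambda_m(b)=\alpha\sqrt b+\frac{\alpha^2+2}6+\frac\alpha2\Big(\big(\eta+\tfrac16\big)^2-\frac{\alpha^2+5}{36}\Big)b^{-1/2}+\cO(b^{-1})\,.
\end{equation}
By \eqref{meta}, we can replace $\eta+\frac16$ with $m-m_*(b)$. Minimizing over $m\in\Z-\nu$ concludes the proof. \hfill$\Box$

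\end{document}
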